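\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Norm}[1]{\Big\lVert#1\Big\rVert}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Lack of embeddings of $\ell_{p,q}$ into $L_{p,q}(\cM,\tau)$: a short proof]
{Lack of isomorphic embeddings of $\ell_{p,q}$ into $L_{p,q}(\cM,\tau)$:
a short proof by distribution functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Huang, Sadovskaya,
Sukochev and Zanin that, for $p\ne q$, the Lorentz space $L_{p,q}(\cM,\tau)$
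over a noncommutative probability space contains no isomorphic copy of
$\ell_{p,q}$. The proof is a direct computation with distribution functions,
and it is valid for all $0<p,q<\infty$ with $p\ne q$.
\end{abstract}

\maketitle

\section{Introduction}

The scale of spaces $L_{p,q}$, which goes back to Lorentz \cite{Lorentz},
refines the scale of $L_p$-spaces by a second parameter. For $0<p,q<\infty$,
a measurable function $f$ with decreasing rearrangement $\mu(f)$ belongs to
$L_{p,q}$ when
$$
\norm{f}_{p,q}=\Big(\int_0^\infty\mu(t;f)^q\,dt^{q/p}\Big)^{1/q}<\infty .
$$
Counting measure gives the sequence space $\ell_{p,q}$. Reading $\mu$ as the
singular value function gives the space $L_{p,q}(\cM,\tau)$ associated with a
von Neumann algebra $\cM$ and a trace $\tau$.

Normalized disjoint functions in $L_p(0,1)$ span $\ell_p$. In $L_{p,q}(0,1)$
they span, after passage to a subsequence, $\ell_q$ rather than $\ell_{p,q}$,
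as Carothers and Dilworth showed \cite[Lemma 2.1]{CD}. In fact, for
$1<p<\infty$, $1\le q<\infty$ and $p\ne q$, no subspace of $L_{p,q}(0,1)$ is
isomorphic to $\ell_{p,q}$. This is due to Kuryakov and Sukochev \cite{KS}
and, when $q<p=2$, to Sadovskaya and Sukochev \cite{SS}. It underlies the
classification of $L_{p,q}$-spaces over $\sigma$-finite measure spaces in
\cite{HS21}. Qi and Liu \cite{QL} have recently proved the same statement for
the remaining positive values of $p\neq q$. For related embedding problems
about Lorentz operator ideals, see \cite{GHSY,HSZ}.

Huang, Sadovskaya, Sukochev and Zanin \cite[Theorem 1.1]{HSSZ} replaced
$(0,1)$ by any noncommutative probability space, that is, a von Neumann
algebra with a faithful normal tracial state. Their result is the case $p>1$,
$q\ge1$ of the following theorem.

\begin{theorem}\label{main}
Let $(\cM,\tau)$ be a noncommutative probability space and let
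$0<p,q<\infty$, $p\ne q$. Then no subspace of $L_{p,q}(\cM,\tau)$ is
isomorphic to $\ell_{p,q}$.
\end{theorem}

The proof in \cite{HSSZ} has four cases. It draws on noncommutative Khinchine
inequalities in symmetric spaces, a comparison of Bochner and tensor norms,
the splitting theorem of \cite{DDS}, the lemma of Carothers and Dilworth, real
interpolation, duality of Lorentz spaces and a reverse majorization inequality
in $L_{p/2,q/2}$. For $p>2$ it also uses the commutative theorem of \cite{KS}.
We invoke none of these results. From operator theory we need only the
spectral and polar decompositions, comparison of projections and H\"older's
inequality.

Two elementary facts make this possible. The first is that the identity
$\E\norm{\sum r_kz_k}_2^2=\sum\norm{z_k}_2^2$ for random signs $r_k$ survives,
as an inequality, when only a band of heights is taken into account
(Lemma \ref{local}). This gives the upper estimates both for $p<2$ and in the
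critical case $q<p=2$. The second is that $\norm{\cdot}_{p,q}^q$ is
asymptotically additive along sequences tending to zero in measure
(Lemma \ref{additive}). So we never have to make operators disjoint or
self-adjoint, remove atoms, or perturb a basic sequence.

The outline of the argument is inherited from \cite{KS,SS,HSSZ}: split the
image of the unit vector basis in two, and show that one part is negligible
while the other behaves like the basis of $\ell_q$. From \cite{SS} and
\cite[Section 3]{HSSZ} we also take the coefficients $k^{-1/2}$ for $p=2$, the
use of H\"older's inequality over about $\log n$ dyadic heights, and the
truncation which improves $O$ to $o$. Cutting at a height that depends on the
level is the device of the Marcinkiewicz interpolation theorem. Further
credits accompany the individual steps.

\section{Preliminaries}

Throughout, $(\cM,\tau)$ is a noncommutative probability space,
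$0<p,q<\infty$, $p\neq q$, and
$$\rho:=q/p .$$
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the exponents
involved, and $A\approx B$ if $A\lesssim B\lesssim A$. The symbol $ds^q$
stands for $qs^{q-1}\,ds$.

\subsection{Measurable operators}
Let $S(\cM,\tau)$ be the algebra of $\tau$-measurable operators (see
\cite{FK}), and let $\norm{x}_r=\tau(|x|^r)^{1/r}$. H\"older's inequality
states that $|\tau(xy)|\le\norm{x}_r\norm{y}_{r'}$ when $1/r+1/r'=1$. The
distribution function and the singular value function of $x\in S(\cM,\tau)$
are
$$
d_x(s)=\tau\big(\chi_{(s,\infty)}(|x|)\big),\qquad
\mu(t;x)=\inf\{s\ge0:\ d_x(s)\le t\}.
$$
The function $d_x$ is nonincreasing and right-continuous, $0\le d_x\le1$, and
\begin{equation}\label{subadd}
d_{x+y}(s+t)\le d_x(s)+d_y(t),\qquad s,t\ge0 .
\end{equation}
Indeed, the projection $e=\chi_{[0,s]}(|x|)\wedge\chi_{[0,t]}(|y|)$ satisfies
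$\norm{(x+y)e}_\infty\le s+t$. Hence $e\wedge\chi_{(s+t,\infty)}(|x+y|)=0$,
and so $d_{x+y}(s+t)\le\tau(\mathbf 1-e)\le d_x(s)+d_y(t)$.

To \emph{cut $x$ at height $\beta$} is to write it as the sum of the operators
$x\chi_B(|x|)$ with $B=[0,\beta]$ and $B=(\beta,\infty)$. Cutting at two
heights gives three pieces in the same way. The piece $x\chi_B(|x|)$ has
distribution function $s\mapsto\tau(\chi_{B\cap(s,\infty)}(|x|))$. We say that
$v_k\to0$ \emph{in measure} if $d_{v_k}(s)\to0$ for every $s>0$.

\subsection{The spaces $L_{p,q}(\cM,\tau)$ and $\ell_{p,q}$}
Since $\mu(t;x)>s$ exactly when $d_x(s)>t$, Fubini's theorem gives
\begin{equation}\label{norm}
\norm{x}_{p,q}^q=\int_0^1\mu(t;x)^q\,dt^{q/p}=\int_0^\infty d_x(s)^\rho\,ds^q .
\end{equation}
We use only the last expression. Similarly,
$\norm{x}_r^r=\int_0^\infty d_x(s)\,ds^r$. By \eqref{subadd} with $s=t$,
\begin{equation}\label{triangle}
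\norm{x+y}_{p,q}^q\lesssim\norm{x}_{p,q}^q+\norm{y}_{p,q}^q .
\end{equation}
The Chebyshev inequalities $d_x(s)\le s^{-p}\norm{x}_{p,q}^p$ and
$d_x(s)\le s^{-m}\norm{x}_m^m$, together with $d_x\le1$, give
\begin{equation}\label{inclusion}
\norm{x}_r\lesssim\norm{x}_{p,q}\lesssim\norm{x}_m,\qquad 0<r<p<m<\infty .
\end{equation}

The quasi-norm of $\ell_{p,q}$ is given by
$\norm{b}_{p,q}^q=\sum_{k\ge1}(b_k^*)^qk^{q/p-1}$, where $b^*$ is the
decreasing rearrangement of $|b|$. An embedding will be tested on the vectors
$a^{(n)}=(a_1,\dots,a_n)$, $n\ge2$, where
$$
a_k=1\quad\text{if }p\ne2,\qquad\qquad a_k=k^{-1/2}\quad\text{if }p=2 .
$$
Up to constants, their quasi-norms are as follows:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccc}
 &\norm{a^{(n)}}_{p,q}&\norm{a^{(n)}}_2&\norm{a^{(n)}}_q\\ \hline
p\ne2& n^{1/p}&n^{1/2}&n^{1/q}\\
p=2&\log^{1/q}n&\log^{1/2}n&n^{\max\{1/q-1/2,\,0\}}
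\end{array}
\end{equation}

The next lemma is an analogue of the Brezis--Lieb lemma \cite{BL}. It takes
the place of \cite[Lemma 2.1]{CD}.

\begin{lem}\label{additive}
Suppose that $v_k\to0$ in measure and $\norm{v_k}_{p,q}\to\gamma<\infty$. Then
$$\norm{y+v_k}_{p,q}^q\to\norm{y}_{p,q}^q+\gamma^q,\qquad y\in L_{p,q}(\cM,\tau).$$
Consequently, for all scalars $b_1,\dots,b_n$,
\begin{equation}\label{iterated}
\lim_{k_1\to\infty}\cdots\lim_{k_n\to\infty}
\Norm{\sum_{i=1}^nb_iv_{k_i}}_{p,q}^q=\gamma^q\sum_{i=1}^n|b_i|^q .
\end{equation}
\end{lem}

\begin{proof}
The sequence $\norm{y+v_k}_{p,q}^q-\norm{y}_{p,q}^q$ is bounded. Passing to a
subsequence, we may assume that it has a limit $L$, and we must show that
$L=\gamma^q$. Put $I_R(x)=\int_R^\infty d_x(s)^\rho\,ds^q$. By \eqref{subadd},
$$
d_y(s+\varepsilon)-d_{v_k}(\varepsilon)\le d_{y+v_k}(s)
\le d_y(s-\varepsilon)+d_{v_k}(\varepsilon),\qquad 0<\varepsilon<s,
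$$
so $d_{y+v_k}\to d_y$ at the continuity points of $d_y$. Bounded convergence
on $(0,R)$ now gives, for every $R>0$,
$$
I_R(v_k)\to\gamma^q,\qquad I_R(y+v_k)\to L+I_R(y).
$$
Fix $\lambda>1$. There is $C_\lambda$ such that
$(A+B)^\rho\le\lambda A^\rho+C_\lambda B^\rho$ for $A,B\ge0$. Since
$d_{z\pm y}(\lambda s)\le d_z(s)+d_y((\lambda-1)s)$, integration over $s>R$
yields
$$
I_{\lambda R}(z\pm y)\le\lambda^{q+1}I_R(z)+C'_\lambda\,I_{(\lambda-1)R}(y),
\qquad z\in L_{p,q}(\cM,\tau).
$$
Use this for $z=v_k$ with the sign $+$, and for $z=y+v_k$ with the sign $-$.
Letting $k\to\infty$ and then $R\to\infty$, we get
$L\le\lambda^{q+1}\gamma^q$ and $\gamma^q\le\lambda^{q+1}L$. As $\lambda>1$ is
arbitrary, $L=\gamma^q$. Formula \eqref{iterated} follows by induction on $n$.
\end{proof}

\subsection{Moments of Rademacher sums}
Let $r_1,r_2,\dots$ be independent symmetric random signs, and let $\E$ denote
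the expectation. We need only the classical count of pairings in an even
moment (compare \cite{TJ} for Schatten classes).

\begin{lem}\label{moments}
Let $z_1,\dots,z_n\in\cM$ and $Z=\sum_kr_kz_k$. If $m$ is an even integer and
$0<\sigma\le m$, then
$$
\E\norm{Z}_2^\sigma\lesssim\Big(\sum_k\norm{z_k}_2^2\Big)^{\sigma/2},\qquad
\E\norm{Z}_m^\sigma\lesssim\Big(\sum_k\norm{z_k}_\infty^2\Big)^{\sigma/2}.
$$
\end{lem}

\begin{proof}
By Jensen's inequality we may take $\sigma=m$. Expand
$\norm{Z}_2^m=(\tau(Z^*Z))^{m/2}$ and $\norm{Z}_m^m=\tau((Z^*Z)^{m/2})$. The
term with indices $(k_1,\dots,k_m)$ is $r_{k_1}\cdots r_{k_m}$ times a number
of modulus at most $c_{k_1}\cdots c_{k_m}$, where $c_k=\norm{z_k}_2$ in the
first case and $c_k=\norm{z_k}_\infty$ in the second. Its expectation vanishes
unless the $m$ positions can be grouped into pairs carrying equal indices.
Each of the $(m-1)!!$ pairings contributes at most $(\sum_kc_k^2)^{m/2}$.
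\end{proof}

\subsection{Subsequence splitting}
By an \emph{envelope} we mean a nonincreasing function
$D:(0,\infty)\to[0,1]$ such that
$$[D]:=\int_0^\infty D(s)^\rho\,ds^q<\infty .$$
The following weak form of the splitting theorems of \cite{DDS,Rand} is enough
for us. Helly's theorem is used to build an envelope in the same way in
\cite[Lemma 4.1]{QL}.

\begin{lem}\label{split}
Every bounded sequence in $L_{p,q}(\cM,\tau)$ has a subsequence of the form
$x_k=u_k+v_k$, where $d_{u_k}\le D$ for a single envelope $D$, and $(v_k)$ is
bounded in $L_{p,q}(\cM,\tau)$ and tends to $0$ in measure.
\end{lem}

\begin{proof}
By Helly's selection theorem, the nonincreasing functions
$d_{x_k}^\rho:(0,\infty)\to[0,1]$ converge pointwise along a subsequence. By
Fatou's lemma their limit $F$ is $ds^q$-integrable. By bounded convergence, a
further subsequence satisfies
$$\int_0^k|d_{x_k}^\rho-F|\,ds^q\le2^{-k},\qquad k\ge1 .$$
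Cut $x_k$ at height $k$ into a lower piece $u_k$ and an upper piece $v_k$. As
$d_{u_k}\le d_{x_k}\chi_{(0,k)}$, the nonincreasing function
$D=\sup_kd_{u_k}$ satisfies
$$D^\rho\le F+\sum_k|d_{x_k}^\rho-F|\,\chi_{(0,k)},$$
so it is an envelope. Finally, $d_{v_k}\le d_{x_k}$ and
$d_{v_k}\le d_{x_k}(k)\le k^{-p}\norm{x_k}_{p,q}^p\to0$.
\end{proof}

\section{Auxiliary results}

We show here that, if $p<2$ or $q<p=2$, operators with a common envelope are
negligible on the vectors $a^{(n)}$.

\subsection{An $L_2$-estimate on a band of heights}

\begin{lem}\label{local}
Let $z_1,\dots,z_n\in S(\cM,\tau)$ and $Z=\sum_kr_kz_k$. For
$0\le\alpha<\beta<\infty$,
$$
\E\Big(\int_\alpha^\beta d_Z(2s)\,ds^2\Big)^\rho\lesssim
\Big(\sum_{k=1}^n\int_{\alpha/(2n)}^\beta d_{z_k}(s)\,ds^2\Big)^\rho .
$$
\end{lem}

\begin{proof}
Cut each $z_k$ at heights $\alpha/n$ and $\beta$. Let $y_k$ be the middle
piece and put $Y=\sum_kr_ky_k$. Any signed sum of the lower pieces has
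operator norm at most $\alpha$. The distribution function of the upper piece
of $z_k$ equals $d_{z_k}(\beta)$ at $0$. So \eqref{subadd} gives
$d_Z(2s)\le d_Y(s)+\sum_kd_{z_k}(\beta)$ for $s\ge\alpha$, and therefore
$$
\int_\alpha^\beta d_Z(2s)\,ds^2\le\norm{Y}_2^2+\beta^2\sum_kd_{z_k}(\beta).
$$
By Lemma \ref{moments},
$\E\norm{Y}_2^{2\rho}\lesssim(\sum_k\norm{y_k}_2^2)^\rho$. It remains to note
that
$$
\norm{y_k}_2^2+\beta^2d_{z_k}(\beta)
=\int_0^\beta d_{z_k}\big(\max\{s,\alpha/n\}\big)\,ds^2
\le\frac43\int_{\alpha/(2n)}^\beta d_{z_k}(s)\,ds^2 .
$$
The equality holds because $d_{y_k}(s)$ is
$d_{z_k}(\max\{s,\alpha/n\})-d_{z_k}(\beta)$ for $s<\beta$ and $0$ for
$s\ge\beta$. The inequality holds because $d_{z_k}$ is nonincreasing.
\end{proof}

\subsection{Estimates for the cases $p=2$, $q<2$ and $p<2$}

\begin{lem}\label{bigO}
Suppose that $p<2$ or $q<p=2$. Let $D$ be an envelope, let $n\ge2$, and let
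$u_1,\dots,u_n\in S(\cM,\tau)$ satisfy $d_{u_k}\le D$. Then
$$\E\Norm{\sum_{k=1}^nr_ka_ku_k}_{p,q}^q\lesssim[D]\,\norm{a^{(n)}}_{p,q}^q .$$
\end{lem}

\begin{proof}
Put $z_k=a_ku_k$ and $Z=\sum_kr_kz_k$. Then $d_{z_k}(s)\le D(s/a_k)$ and
$$\norm{Z}_{p,q}^q=2^q\int_0^\infty d_Z(2s)^\rho\,ds^q .$$

\emph{The case $q<p=2$.} Here $\rho=q/2<1$. For $j\in\mathbb Z$, H\"older's
inequality for the measure $ds/s$ gives
\begin{align*}
\int_{n^j}^{n^{j+1}}d_Z(2s)^\rho\,ds^q
&=q\int_{n^j}^{n^{j+1}}\big(s^2d_Z(2s)\big)^\rho\,\frac{ds}s\\
&\lesssim(\log n)^{1-\rho}\Big(\int_{n^j}^{n^{j+1}}d_Z(2s)\,ds^2\Big)^\rho .
\end{align*}
Apply Lemma \ref{local} with $\alpha=n^j$ and $\beta=n^{j+1}$. Since
$1/n\le a_k\le1$ and $n\ge2$,
$$
\int_{\alpha/(2n)}^\beta D(s/a_k)\,ds^2\le a_k^2\int_{n^{j-2}}^{n^{j+2}}D(s)\,ds^2 .
$$
Summing over $j$ and using $\sum_{k\le n}a_k^2\approx\log n$, we obtain
$$
\E\norm{Z}_{2,q}^q\lesssim
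\log n\,\sum_{j\in\mathbb Z}\Big(\int_{n^{j-2}}^{n^{j+2}}D(s)\,ds^2\Big)^\rho .
$$
The function $t\mapsto t^\rho$ is subadditive, and each interval
$(2^i,2^{i+1})$ meets at most five of the intervals $(n^{j-2},n^{j+2})$. As
$D$ is nonincreasing, the last sum is thus at most
$$
5\sum_{i\in\mathbb Z}\Big(\int_{2^i}^{2^{i+1}}D(s)\,ds^2\Big)^\rho
\lesssim\sum_{i\in\mathbb Z}2^{iq}D(2^i)^\rho\lesssim[D].
$$
This is the required bound, because $\norm{a^{(n)}}_{2,q}^q\approx\log n$.

\emph{The case $p<2$.} Here $a_k=1$. Since
$s^2d_Z(2s)\le\int_0^sd_Z(2t)\,dt^2$, Lemma \ref{local} with $\alpha=0$ and
$\beta=s$ gives
$$
\E\,d_Z(2s)^\rho\lesssim n^\rho\Big(\frac1{s^2}\int_0^sD(t)\,dt^2\Big)^\rho .
$$
Put $\theta=(p+2)/2$, so that $p<\theta<2$. Splitting $(0,s)$ dyadically, we
have
$$
\frac1{s^2}\int_0^sD(t)\,dt^2\le3\sum_{l\ge1}4^{-l}D(2^{-l}s)
\lesssim\sup_{l\ge1}2^{-\theta l}D(2^{-l}s).
$$
Raise this to the power $\rho$, bound the supremum by the sum, and integrate:
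$$
\E\norm{Z}_{p,q}^q\lesssim
n^\rho\sum_{l\ge1}2^{-\theta\rho l}\int_0^\infty D(2^{-l}s)^\rho\,ds^q
=n^\rho[D]\sum_{l\ge1}2^{(p-\theta)\rho l}\lesssim n^\rho[D].
$$
Since $\norm{a^{(n)}}_{p,q}^q\approx n^\rho$, the lemma follows.
\end{proof}

The next statement corresponds to \cite[Lemmas 3.5 and 3.8]{HSSZ}.

\begin{prop}\label{littleo}
Suppose that $p<2$ or $q<p=2$, and let $D$ be an envelope. Then
$$
\E\Norm{\sum_{k=1}^nr_ka_ku_k}_{p,q}^q=o\big(\norm{a^{(n)}}_{p,q}^q\big),
\qquad n\to\infty,
$$
uniformly over all $u_1,\dots,u_n\in S(\cM,\tau)$ with $d_{u_k}\le D$.
\end{prop}

\begin{proof}
Cut every $u_k$ at a height $R>0$. To the lower pieces apply
\eqref{inclusion} and Lemma \ref{moments}, with $\sigma=q$ and an even
$m>\max\{p,q\}$. To the upper pieces apply Lemma \ref{bigO}, with the envelope
$D_R=\min\{D,D(R)\}$. By \eqref{triangle},
$$
\E\Norm{\sum_{k=1}^nr_ka_ku_k}_{p,q}^q
\lesssim R^q\norm{a^{(n)}}_2^q+[D_R]\,\norm{a^{(n)}}_{p,q}^q .
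$$
For the present $p$ and $q$, table \eqref{table} shows that
$\norm{a^{(n)}}_2=o(\norm{a^{(n)}}_{p,q})$. As $R\to\infty$ we have
$D(R)\to0$, so $[D_R]\to0$ by dominated convergence. Divide by
$\norm{a^{(n)}}_{p,q}^q$, and let first $n\to\infty$ and then $R\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that $T:\ell_{p,q}\to L_{p,q}(\cM,\tau)$ is an isomorphic embedding,
and let $x_k$ be the image of the $k$-th unit vector. In this section
constants may also depend on $T$. The sequence $(x_k)$ is bounded, and for all
$k_1<\dots<k_n$ and all values of the signs,
\begin{equation}\label{equiv}
\Norm{\sum_{i=1}^nr_ia_ix_{k_i}}_{p,q}\approx\norm{a^{(n)}}_{p,q}.
\end{equation}
This property passes to subsequences.

We claim that, after passing to a subsequence, $x_k=u_k+v_k$, where $(v_k)$ is
bounded in $L_{p,q}(\cM,\tau)$, $v_k\to0$ in measure, and
\begin{equation}\label{negligible}
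\sup_{k_1<\dots<k_n}\E\Norm{\sum_{i=1}^nr_ia_iu_{k_i}}_{p,q}^q
=o\big(\norm{a^{(n)}}_{p,q}^q\big),\qquad n\to\infty .
\end{equation}

\subsection{The claim when $p<2$ or $q<p=2$}
Combine Lemma \ref{split} with Proposition \ref{littleo}.

\subsection{The claim when $p>2$ or $q>p=2$}
We show that $\norm{x_k}_1\to0$. Then $x_k\to0$ in measure, and we can take
$u_k=0$ and $v_k=x_k$. The computation is the familiar fourth-moment argument
for the cotype $2$ of noncommutative $L_1$, a property due to
Tomczak-Jaegermann \cite{TJ}.

If $\norm{x_k}_1\not\to0$, we may assume that $\norm{x_k}_1\ge\delta>0$ for
all $k$. Let $x_k=w_k|x_k|$ be the polar decomposition, and put
$$W=\sum_{k=1}^nr_ka_kw_k^*,\qquad X=\sum_{k=1}^nr_ka_kx_k .$$
Lemma \ref{moments} gives $\E\norm{W}_4\lesssim\norm{a^{(n)}}_2$. Since
$p>4/3$, \eqref{inclusion} and \eqref{equiv} give
$\norm{X}_{4/3}\lesssim\norm{a^{(n)}}_{p,q}$ for all values of the signs.
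Hence
\begin{align*}
\delta\norm{a^{(n)}}_2^2\le\sum_{k=1}^na_k^2\,\tau(|x_k|)=\E\,\tau(WX)
&\le\E\big(\norm{W}_4\norm{X}_{4/3}\big)\\
&\lesssim\norm{a^{(n)}}_2\norm{a^{(n)}}_{p,q}.
\end{align*}
This is impossible, since for the present $p$ and $q$ table \eqref{table}
shows that $\norm{a^{(n)}}_2/\norm{a^{(n)}}_{p,q}\to\infty$.

\subsection{End of the proof}
Pass to a further subsequence along which $\norm{v_k}_{p,q}$ has a limit
$\gamma\ge0$. Apply \eqref{triangle} to the Rademacher sums of $x_k=u_k+v_k$
and of $v_k=x_k-u_k$. By \eqref{equiv} and \eqref{negligible}, for all large
$n$ and all $k_1<\dots<k_n$,
$$\E\Norm{\sum_{i=1}^nr_ia_iv_{k_i}}_{p,q}^q\approx\norm{a^{(n)}}_{p,q}^q ,$$
with constants independent of $n$ and of the indices. Fix such an $n$. The
expectation is a finite average, so we may take the iterated limit
\eqref{iterated} under it. We obtain
$$\gamma^q\norm{a^{(n)}}_q^q\approx\norm{a^{(n)}}_{p,q}^q\qquad\text{for all large }n .$$
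Thus $\gamma>0$, and the ratio $\norm{a^{(n)}}_q/\norm{a^{(n)}}_{p,q}$ stays
between two positive constants. By \eqref{table}, however, this ratio tends to
$\infty$ if $q<p$ and to $0$ if $q>p$. This contradiction proves
Theorem \ref{main}. \qed

\section{An application: finite and infinite traces}

As in \cite[Section 5]{HSSZ}, Theorem \ref{main} distinguishes Lorentz spaces
over finite and infinite traces. The conclusion now includes the spaces which
are not locally convex.

\begin{cor}
Let $0<p,q<\infty$, $p\ne q$. Let $\cN$ be a von Neumann algebra with a
faithful normal semifinite trace $\nu$, containing pairwise orthogonal
projections $e_1,e_2,\dots$ of equal trace $c\in(0,\infty)$. Then
$L_{p,q}(\cN,\nu)$ does not embed isomorphically into $L_{p,q}(\cM,\tau)$ for
any noncommutative probability space $(\cM,\tau)$. In particular, this applies
to $L_{p,q}(0,\infty)$ and to the Lorentz ideal
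$C_{p,q}=L_{p,q}(B(\ell_2),\mathrm{Tr})$.
\end{cor}

\begin{proof}
For $b\in\ell_{p,q}$ we have
$$
\Norm{\sum_kb_ke_k}_{p,q}^q=c^\rho\sum_k(b_k^*)^q\big(k^\rho-(k-1)^\rho\big)
\approx c^\rho\norm{b}_{p,q}^q .
$$
So $L_{p,q}(\cN,\nu)$ contains a copy of $\ell_{p,q}$, and Theorem \ref{main}
applies.
\end{proof}

\end{document}
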